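# The exact risk of iterative isotonic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iterative isotonic regression (IIR) estimates a regression function by alternating isotonic and antitonic fits. It was known to be consistent for some sequence of iteration numbers, under bounded noise and bounded variation. We determine its worst-case risk over bounded variation balls, up to absolute constants, for every sample size $n$, every iteration number $k$ and every non-atomic design. IIR is universally consistent if and only if $k_n\to\infty$ and $k_n=o(n^2)$. Its best rate is $(\log n/n)^{2/3}$, and no stopping rule removes the logarithm. Padding the data with their mean does remove it. With hold-out stopping, the padded algorithm attains the minimax rate on all $p$-variation balls simultaneously, assuming only a fourth moment for the noise.

## 1. Setting and results

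Let $(X,Y),(X_1,Y_1),\dots,(X_n,Y_n)$ be i.i.d., with $n\ge2$, $EY^2<\infty$, and $X$ having a non-atomic law $\mu$ on $[0,1]$. Put $r(x)=E[Y\mid X=x]$ and $\varepsilon=Y-r(X)$. We write $\|\cdot\|$ for the $L_2(\mu)$ norm and $|\cdot|$ for the Euclidean norm. For $p\ge1$ let
$$V_p(f)=\sup_{t_0<\dots<t_l}\Big(\sum_j|f(t_j)-f(t_{j-1})|^p\Big)^{1/p},\qquad V(f)=V_1(f).$$
The letters $c,C$ denote positive absolute constants, and $\asymp$ means equality up to such constants.

Let $y\in\mathbb R^n$ list the responses in the order $X_{(1)}<\dots<X_{(n)}$. Let $P_K$ be the projection onto the cone $K$ of nondecreasing vectors. IIR is the recursion
$$v_0=0,\qquad u_k=P_K(y+v_{k-1}),\qquad v_k=P_K(u_k-y),\qquad \hat\theta_k=u_k-v_k .$$
Thus $-v_k$ is the antitonic component in [1]. The estimator $\hat r_k$ equals the $i$th coordinate of $\hat\theta_k$ on the cell $A_i$. Here $A_1=[0,X_{(2)})$, $A_n=[X_{(n)},1]$, and $A_i=[X_{(i)},X_{(i+1)})$ otherwise.

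We also introduce **padded IIR**. Append $n$ copies of the mean of $y$ to each end of $y$, run the same recursion in $\mathbb R^{3n}$, and keep the middle $n$ fitted values.

### Previous results

Guyader, Hengartner, Jégou and Matzner-Løber [1, Theorem 2 of the arXiv version] proved that if $V(r)<\infty$ and $\varepsilon$ is bounded, then there exists a sequence $k_n$ with $E\|\hat r_{k_n}-r\|^2\to0$. The sequence is not explicit and depends on the unknown distribution, and rates are left open. The journal version also analyses stopping by data splitting. Guyader, Jégou, Németh and Németh [2] showed that IIR interpolates the data as $k\to\infty$, and mentioned the question of universal consistency. To my knowledge these are the best results on IIR, and no convergence rate was known.

For other estimators, the minimax rate $n^{-2/3}$ over bounded variation balls is classical. It is attained by wavelet shrinkage [3] and by total variation regularization [4, 5].

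### New results

Put
$$\psi_n(k)=\frac{\sqrt k}{n}\log\Big(1+\frac n{\sqrt k}\Big).$$

**Theorem 1 (oracle inequality).** Suppose $Y=f(X)+\xi+\eta$, where $V(f)<\infty$, $E[\xi\mid X]=0$, $E[\xi^4\mid X]\le\sigma^4$, and $\eta$ is any square-integrable variable. Then for all $n\ge2$ and $k\ge1$,
$$E\|\hat r_k-f\|^2\le C\Big(E\eta^2+\frac{V(f)^2}{\min(k,n)}+\sigma^2\psi_n(k)\Big).$$
For padded IIR the same bound holds with $\min(\sqrt k/n,1)$ in place of $\psi_n(k)$.

**Theorem 2 (exact risk).** Fix $\mu$, and let $\varepsilon$ be independent of $X$ with mean $0$, variance $\sigma^2>0$ and $E\varepsilon^4\le3\sigma^4$. Gaussian noise and random signs are examples. Let $V>0$.

(a) For all $n\ge2$ and $k\ge1$,
$$\sup_{V(r)\le V}E\|\hat r_k-r\|^2\asymp\frac{V^2}{\min(k,n)}+\sigma^2\psi_n(k).$$

(b) For every $n\ge n_0(V/\sigma)$ there is $r$ with $V(r)\le V$ such that, with probability at least $1/2$,
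$$\inf_{k\ge1}\|\hat r_k-r\|^2\ge c\Big(\frac{V\sigma^2\log n}{n}\Big)^{2/3}.$$

For large $n$, the choice $k\asymp(V^2n/(\sigma^2\log n))^{2/3}$ attains the rate in (b). No stopping rule does better, even one that knows $r$. In contrast, Theorem 1 shows that padded IIR with $k=\lceil(V^2n/\sigma^2)^{2/3}\rceil$ has risk at most
$$C\big[(V\sigma^2/n)^{2/3}+(V^2+\sigma^2)/n\big].$$

**Theorem 3 (all consistent sequences).** Fix $\mu$ and a sequence $(k_n)$ of positive integers. The following are equivalent.

1. $E\|\hat r_{k_n}-r\|^2\to0$ whenever $EY^2<\infty$.
2. $E\|\hat r_{k_n}-r\|^2\to0$ whenever $V(r)<\infty$ and $\varepsilon$ is bounded.
3. $k_n\to\infty$ and $k_n/n^2\to0$.

For a data-driven estimator, run padded IIR on the first $\lceil n/2\rceil$ observations. Take the iterates whose index is a power of two not exceeding $n^2$, and clip them to $[-\log n,\log n]$. Let $\tilde r$ be the one with least squared error on the remaining observations.

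**Theorem 4 (adaptation).** Let $1\le p<\infty$ and $n\ge4$. If $V_p(r)\le V$, $\sup|r|\le\log n$ and $E[\varepsilon^4\mid X]\le\sigma^4$, then
$$E\|\tilde r-r\|^2\le C(p,V,\sigma)\,n^{-2/(p+2)}.$$
Without padding, the same procedure has risk at most $C(p,V,\sigma)(\log n/n)^{2/(p+2)}$.

The rate $n^{-2/(p+2)}$ is minimax, because a $p$-variation ball contains a Hölder ball of exponent $1/p$ [6, Theorem 3.2].

### Reduction to uniform design

Let $F$ be the distribution function of $\mu$. Then $F(X)$ is uniform. Almost surely $X=F^{-1}(F(X))$, and $F$ preserves the order of $X,X_1,\dots,X_n$. Composition with $F$ or $F^{-1}$ does not increase $V_p$. We may therefore assume that **$\mu$ is uniform** in both upper and lower bounds.

A function of finite $p$-variation can be made right-continuous by changing countably many values, without increasing $V_p$. We always do so.

## 2. Deterministic estimates

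Write $\Delta_ih=h_{i+1}-h_i$. Part (i) of the next lemma is the standard estimate for projected gradient descent [7]. Using such inequalities to analyse early stopping follows [8, 9]. Part (ii) can also be deduced from [2].

**Lemma 1.** (i) For all $u,v\in K$,
$$|y-\hat\theta_k|^2+\frac{|v_k-v|^2}k\le|y-(u-v)|^2+\frac{|v|^2}k. \tag{1}$$
(ii) $|\Delta_i\hat\theta_k|\le|\Delta_iy|$ for all $i$ and $k$.

*Proof.* (i) Put $e=y-u+v$, $e_j=y-u_j+v_{j-1}$, $e_j'=y-u_j+v_j$ and $d=v_j-v_{j-1}$. The projections satisfy $\langle e_j,u_j-u\rangle\ge0$ and $\langle e_j',v-v_j\rangle\ge0$. Hence
$$
\begin{aligned}
|e|^2&\ge|e_j|^2+2\langle e_j,e-e_j\rangle\ge|e_j|^2+2\langle e_j,v-v_{j-1}\rangle\\
&=|e_j'|^2-|d|^2+2\langle e_j'-d,v-v_j\rangle\\
&\ge|e_j'|^2+|v-v_j|^2-|v-v_{j-1}|^2 .
\end{aligned}
$$
Each half-step minimizes the residual norm, so $|e'_j|$ is nonincreasing. Summing over $j\le k$ gives (1).

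(ii) Suppose $P_Kz$ increases strictly between $i$ and $i+1$. Its $i$th coordinate can then be raised slightly, or its $(i+1)$th lowered slightly, without leaving $K$. So $z_i\le(P_Kz)_i$ and $z_{i+1}\ge(P_Kz)_{i+1}$. It follows that always $0\le\Delta_iP_Kz\le(\Delta_iz)_+$. Induction now gives $0\le\Delta_iu_k\le(\Delta_iy)_+$ and $0\le\Delta_iv_k\le(\Delta_iy)_-$. ∎

The proof of (i) works in any Hilbert space. In particular, the noiseless iterates $r^{(k)}$ of [1] satisfy $\|r^{(k)}-r\|\le V(r)/\sqrt k$.

### A weighted variation

For an interval $I\subset\{1,\dots,n\}$, let $L_I$ be its cardinality and let $T_I(h)=\sum_{i,i+1\in I}|\Delta_ih|$. We use the following partition $\mathcal I$ of $\{1,\dots,n\}$ into intervals.

For padded IIR, $\mathcal I$ consists of a single interval.

For IIR, let $J$ be maximal with $2(2^J-1)\le n$, and start from the list of lengths
$$1,2,\dots,2^{J-1},2^{J-1},\dots,2,1.$$
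The remainder $n-2(2^J-1)$ is a sum of distinct powers $2^j$ with $j\le J$. Insert each such power next to an equal entry, or in the middle if $j=J$. The resulting lengths have these properties:

- They begin and end with $1$, weakly increase and then weakly decrease, and neighbours differ by a factor of at most $2$.
- Each of $1,2,\dots,2^J$ occurs at most three times, and each except $2^J$ occurs at least twice. Also $2^J\asymp n$.

In either case define, for $h\in\mathbb R^n$ and real $m\ge1$,
$$W(h)=\Big(\sum_{I\in\mathcal I}L_IT_I(h)^2\Big)^{1/2},\qquad D(m)=\sum_{I\in\mathcal I}\min(L_I,m).$$
Then
$$D(m)\asymp m\log(1+n/m)\ \text{ for IIR},\qquad D(m)=\min(m,n)\ \text{ for padded IIR}. \tag{2}$$
The function $D$ is nondecreasing, $D(m)\le n$, and $D(\Lambda m)\le\Lambda D(m)$ for $\Lambda\ge1$.

For nondecreasing $h\in\mathbb R^N$ and $1\le l\le N/2$, looking at the first and last $l$ coordinates gives
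$$h_{N+1-l}-h_l\le2|h|/\sqrt l. \tag{3}$$
We also have
$$W(h)\le C|h|\qquad\text{for nondecreasing }h. \tag{4}$$
In the padded case, $h\in\mathbb R^{3n}$, $W$ is applied to its middle third, and (4) follows from (3).

For IIR, note that $T_I(h)^2\le2\max_I(h_+)^2+2\max_I(h_-)^2$. The sequence $g=(h_+)^2$ is nondecreasing, so $L_I\max_Ig$ is at most twice the sum of $g$ over the next interval. The last interval is a singleton. Thus $\sum_IL_I\max_Ig\le3\sum_ig_i$. The sequence $(h_-)^2$ is treated symmetrically, which proves (4).

For $\xi\in\mathbb R^n$ let
$$Z_m=\sup\{\langle\xi,h\rangle:\ |h|+W(h)/m\le1\}.$$
This is nondecreasing in $m$ and is at most $|\xi|$.

**Lemma 2.** Let $y=f+\xi+\eta$ in $\mathbb R^n$, with $\sum_i|\Delta_if|\le V$. Put $m=\sqrt k$ and $S=\sqrt n\,V/m+|\eta|+Z_m$. For either algorithm, $\delta=\hat\theta_k-f$ satisfies
$$|\delta|+W(\delta)/m\le CS .$$
For IIR with $f=0$, we also have $|u_k|+|v_k|\le CmS$.

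*Proof.* Adding a constant to $y$ adds the same constant to $\hat\theta_k$, so we may assume $f_1=0$. Write $f=u-v$ with $u,v\in K$ having entries in $[0,V]$. By (1),
$$Q^2:=|\delta|^2+|v_k-v|^2/m^2\le nV^2/m^2+2\langle\xi+\eta,\delta\rangle .$$
Since $u_k=u+\delta+(v_k-v)$, we have $|u_k|+|v_k|\le C(mQ+\sqrt nV)$. By (4), $W(\delta)$ obeys a bound of the same form. Thus $Q^2\le S^2+CS(Q+S)$, which gives $Q\le CS$ and both claims.

For padded IIR, argue in $\mathbb R^{3n}$ with $f$ padded by its own mean. This vector has variation at most $3V$. The only additional term comes from the padded coordinates of $y-f$. Their norm is
$$\sqrt{2n}\,|\bar\xi+\bar\eta|\le\sqrt2\,(Z_m+|\eta|),$$
where bars denote means and we used a constant $h$ in the definition of $Z_m$. This term contributes at most $CSQ$. ∎

## 3. The noise

Fix $m\ge1$ and $\sigma>0$. Call $I\in\mathcal I$ *long* if $L_I>m$, and for such $I$ put $\lambda_I=\sigma\sqrt{L_I/m}$. There are at most $D(m)/m$ long intervals. Hence, using Cauchy–Schwarz for the first bound,
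$$\sum_{I\text{ long}}\lambda_IT_I(h)\le\sigma\sqrt{D(m)}\,\frac{W(h)}m,\qquad\sum_{I\text{ long}}\frac{L_I\sigma^4}{\lambda_I^2}\le\sigma^2D(m). \tag{5}$$

The next lemma splits the noise into a part with small norm and a part with small partial sums, in the spirit of the taut string [4].

**Lemma 3.** Let $\xi_1,\dots,\xi_n$ be independent and centred, with $E\xi_i^4\le\sigma^4$. There is a vector $a$, a function of $\xi$, such that
$$E|a|^2\le C\sigma^2D(m),\qquad|\langle\xi-a,h\rangle|\le4\sigma\sqrt{D(m)}\,W(h)/m\quad\text{for all }h.$$
If $m\ge n$, then $a=\xi$. In all cases $EZ_m^2\le C\sigma^2D(m)$.

*Proof.* Take $a=\xi$ on intervals that are not long.

Fix a long interval $I$ and write $\lambda=\lambda_I$. Let $\xi_i'$ be $\xi_i1_{\{|\xi_i|\le\lambda\}}$ minus its mean. Then
$$|\xi_i'|\le2\lambda,\quad E\xi_i'^2\le\sigma^2,\quad E\xi_i'^4\le16\sigma^4,\quad \sum_{i\in I}E(\xi_i-\xi_i')^2\le L_I\sigma^4/\lambda^2=\sigma^2m.$$

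Cut $I$ into blocks from left to right. Close a block as soon as its sum of $\xi'_i$ exceeds $\lambda$ in absolute value, or when $I$ ends. Let $a'$ replace $\xi'$ by its average on each block, and put $a=a'+\xi-\xi'$ on $I$.

Each block sum is at most $3\lambda$ in absolute value. So the partial sums of $\xi-a=\xi'-a'$ on $I$ are at most $4\lambda$ in absolute value, and they vanish at the end of $I$. Summation by parts and (5) give the second assertion.

For the first assertion it suffices to show $E|a'|^2\le C\sigma^2m$ on $I$. Let $\tau_s$ and $U_s$ be the length and the sum of the block that would start at $s\in I$. They are independent of the event that a block does start at $s$. Let $\pi_s$ be the probability of that event. Then $\sum_s\pi_sE\tau_s=L_I$, and optional stopping gives $EU_s^2\le\sigma^2E\tau_s$. Every block except possibly the last has squared sum above $\lambda^2$, so
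$$\sum_s\pi_s\le1+\lambda^{-2}\sum_s\pi_sEU_s^2\le1+m. \tag{6}$$

We next bound $E[U_s^2/\tau_s]$. The event that the block reaches the end of $I$ contributes at most $\sigma^2$. Put $\tau=\infty$ on this event and $\tau=\tau_s$ otherwise. Doob's inequality for fourth moments gives $P(\tau\le t)\le19t^2\sigma^4/\lambda^4$. Therefore
$$E\frac1\tau=\sum_{t\ge1}\frac{P(\tau\le t)}{t(t+1)}\le\int_0^\infty\min\Big(\frac1{t^2},\frac{19\sigma^4}{\lambda^4}\Big)dt\le C\frac{\sigma^2}{\lambda^2}.$$
Hence $E[U_s^2/\tau_s]\le\sigma^2+9\lambda^2E(1/\tau)\le C\sigma^2$. By (6),
$$E|a'|^2=\sum_s\pi_sE[U_s^2/\tau_s]\le C\sigma^2m .$$
Finally, $Z_m\le|a|+4\sigma\sqrt{D(m)}$. ∎

## 4. From the sample points to $L_2(\mu)$

Lemmas 2 and 3 control the error at the sample points. We now pass to the $L_2(\mu)$ norm without losing a logarithm.

Put $w_i=n\mu(A_i)$, so that $\sum_iw_i=n$. Call an index interval $B$ *heavy* if $\sum_{i\in B}w_i>16L_B$. Let $\ell_i$ be the largest length of a heavy interval containing both $i$ and $i+1$, with $\ell_i=0$ if there is none. In the setting of Theorem 1, let $f_i,\xi_i,\eta_i$ be the values attached to $X_{(i)}$, and put
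$$R(f)=\frac1n\sum_{i<n}\ell_i^2(\Delta_if)^2+\sum_i\int_{A_i}(f-f_i)^2\,d\mu .$$

**Lemma 4.**

(i) For every $h\in\mathbb R^n$, $\ \sum_iw_ih_i^2\le96|h|^2+96\sum_{i<n}\ell_i^2(\Delta_ih)^2$.

(ii) For every $b\ge1$, $\ E\ell_i^b+Ew_i^b\le C_b$.

(iii) $E\sum_{i<n}\ell_i^2(\Delta_i\eta)^2\le CnE\eta^2$.

(iv) $ER(f)\le CV(f)^2/n$. For $p>2$, also $ER(f)\le C_pV_p(f)^2n^{-2/p}$.

*Proof.* (i) We use a Calderón–Zygmund stopping argument. The whole index set is not heavy. Bisect it repeatedly, as evenly as possible, and stop at heavy intervals and singletons. Each final interval $B$ has a non-heavy parent of length at most $3L_B$, so $\sum_{i\in B}w_i\le48L_B$. Combine this with
$$\max_Bh^2\le2\min_Bh^2+2L_B\sum_{i,i+1\in B}(\Delta_ih)^2$$
and sum over $B$.

(ii) By Chernoff's bound, a binomial variable with mean $M$ is at most $M/2$ with probability at most $e^{-M/8}$. A union of $l$ consecutive cells consists of at most $l+1$ uniform spacings, and these spacings are exchangeable. A given interval of length $l$ cannot be heavy if $16l\ge n$. Otherwise it is heavy with probability at most
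$$P(\mathrm{Bin}(n,16l/n)\le l)\le e^{-2l}.$$
At most $l$ such intervals contain $i$, which proves the bound for $\ell_i$. The bound for $w_i$ holds because $A_i$ consists of at most two spacings.

(iii) Let $\rho(t)$ be the supremum of $n\mu(A)$ over intervals $A\subset[0,1]$ that contain $t$ and contain at most $n\mu(A)/16$ sample points, with $\sup\emptyset=0$. Then
$$\ell_i\le\rho(t)\ \text{ for }t\in A_i\cup A_{i+1},\qquad w_i\le16+\rho(t)\ \text{ for }t\in A_i. \tag{7}$$

Suppose such an $A$ has $16l\le n\mu(A)<16(l+1)$, with $l\ge1$ an integer. Then one of $(t-8l/n,t)$ and $(t,t+8l/n)$ lies in $[0,1]$ and contains at most $l$ sample points. This has probability at most $2e^{-l/2}$. The same bound holds if we condition on one observation and take $t$ to be its design point, because the count still has mean $8l(n-1)/n\ge4l$.

Thus $E\rho(t)^2\le C$ for each fixed $t$. Likewise, the conditional expectation of $\rho(X_j)^2$, given all variables of the $j$th observation, is at most $C$. By (7),
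$$\sum_{i<n}\ell_i^2(\Delta_i\eta)^2\le4\sum_i\rho(X_{(i)})^2\eta_i^2 .$$
Writing the last sum in the original order of the observations proves (iii).

(iv) Let $\nu=|df|$ be the variation measure of $f$. By (7),
$$nR(f)\le V(f)\int(\rho^2+\rho+16)\,d\nu,$$
which gives the first bound.

For the second, let $o_i$ be the oscillation of $f$ on the closure of $A_i$. Then $\sum_io_i^p\le V_p(f)^p$, and Hölder's inequality gives
$$nR(f)\le\sum_i(\ell_i^2+w_i)o_i^2\le V_p(f)^2\Big(\sum_i(\ell_i^2+w_i)^{p/(p-2)}\Big)^{1-2/p}.$$
Apply Jensen's inequality and (ii). ∎

### Proof of Theorem 1

We treat both algorithms together and may assume $\sigma>0$. Let $m=\sqrt k$, and let $\delta$ and $S$ be as in Lemma 2. Lemma 3 applies conditionally on the design, so
$$ES^2\le C\big(nV(f)^2/k+nE\eta^2+\sigma^2D(m)\big).$$

Put $z_i=\min(|\Delta_i\delta|,|\Delta_i\xi|)$. Lemma 1(ii) gives
$$|\Delta_i\delta|\le2|\Delta_if|+|\Delta_i\eta|+z_i. \tag{8}$$
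Suppose $i$ and $i+1$ lie in the same long interval $I$. Distinguishing whether or not $\ell_i^2|\Delta_i\xi|\le\lambda_I$, we get
$$\ell_i^2z_i^2\le\lambda_I|\Delta_i\delta|+\ell_i^6(\Delta_i\xi)^4/\lambda_I^2 .$$
There are at most $D(m)$ other indices $i$. For those we use $\ell_i^2z_i^2\le\ell_i^2(\Delta_i\xi)^2$.

The $\ell_i$ depend only on the design. So (5), Lemma 4(ii) and Lemma 2 yield
$$E\sum_{i<n}\ell_i^2z_i^2\le\sigma\sqrt{D(m)}\,\frac{EW(\delta)}m+C\sigma^2D(m)\le C\big(ES^2+\sigma^2D(m)\big).$$

Now $\|\hat r_k-f\|^2\le\frac2n\sum_iw_i\delta_i^2+2R(f)$. Applying Lemma 4(i), Lemma 2, (8) and Lemma 4(iii), we obtain
$$E\|\hat r_k-f\|^2\le C\Big(E\eta^2+\frac{V(f)^2}k+\frac{\sigma^2D(\sqrt k)}n+ER(f)\Big). \tag{9}$$
Lemma 4(iv) and (2) finish the proof. ∎

## 5. Lower bounds

This section concerns unpadded IIR with noise as in Theorem 2. Write $y=\theta+\xi$, where $\theta_i=r(X_{(i)})$. The vector $\xi$ has i.i.d. entries and is independent of the design. Lemma 3 applies with $3^{1/4}\sigma$ in place of $\sigma$. Lemma 2 with $f=0$ and $\eta=\theta$ gives
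$$|\hat\theta_k|+\frac{W(\hat\theta_k)+|u_k|+|v_k|}{\sqrt k}\le C\big(|\theta|+Z_{\sqrt k}\big). \tag{10}$$

Let $G$ be the event that each of $[0,1/3)$ and $(2/3,1]$ contains at least $\lceil n/4\rceil$ sample points. Then $P(G)>0$ for all $n\ge2$ and $P(G)\to1$, so $P(G)\ge c$.

For $\alpha>0$ and an integer $q\ge1$, put
$$r_{\alpha,q}(t)=\alpha\sin(6\pi qt)\,1_{[1/3,2/3]}(t).$$
This function has variation $4q\alpha$ and norm $\alpha/\sqrt6$.

**Lemma 5 (too few iterations).** For each $\kappa>0$ there is $M_\kappa\ge1$ with the following property. Let $m\ge1$, $q\ge M_\kappa m$, $\alpha^2\ge\kappa\sigma^2D(m)/n$ and $r=r_{\alpha,q}$. Then, with probability at least $0.9\,P(G)$,
$$\|\hat r_k-r\|\ge\alpha/3\qquad\text{for all }k\le m^2 .$$

*Proof.* By Lemma 3 and Markov's inequality, $Z_m\le C\alpha\sqrt{n/\kappa}$ with probability at least $0.9$. This event is independent of $G$.

On the intersection of the two events, apply (3) with $l=\lceil n/4\rceil$ to $u_k$ and $v_k$. Together with (10), this bounds the variation of $\hat r_k$ on $[1/3,2/3]$ by $Cm\alpha(1+\kappa^{-1/2})$ for all $k\le m^2$.

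The primitive of $r$ vanishes outside $(1/3,2/3)$ and is bounded by $\alpha/q$. Integration by parts gives
$$\|\hat r_k-r\|\ge\|r\|-\frac{\int\hat r_kr\,d\mu}{\|r\|}\ge\frac\alpha{\sqrt6}-C\frac mq(1+\kappa^{-1/2})\,\alpha .$$
Choose $M_\kappa$ large enough. ∎

**Lemma 6 (too many iterations).** There is an absolute constant $c_0>0$ with the following property. Let $m,s\ge1$, put $\Gamma=\sigma\sqrt{D(m)}$, and suppose $\sup r^2\le c_0\Gamma^2/n$. With probability at least
$$1-\frac{16}{16+D(m)}-\frac C{s^2},$$
we have $\|\hat r_k\|^2\ge c\,s^{-10}\Gamma^2/n$ for all $k\in[m^2,4m^2]$. If $m\ge n$, the range may be replaced by all $k\ge m^2$.

*Proof.* **Step 1: a subspace that IIR can fit.** Let $m'$ be the largest power of two not exceeding $m$. Split each $I\in\mathcal I$ into $\min(L_I,m')$ equal subintervals, called pieces. Let $\Pi$ be the orthogonal projection onto vectors that are constant on each piece. Its rank $d$ is at least $D(m)/2$.

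We claim that every $g$ in the range of $\Pi$ can be written as $u-v$ with $u,v\in K$ and $|v|\le Cm|g|$. Define $v$ by $\Delta_iv=(\Delta_ig)_-$ and by requiring it to vanish at an index $i_0$ of a longest interval of $\mathcal I$. Then $v\in K$ and $u=g+v\in K$.

Write $g_I$ for the restriction of $g$ to $I$. By Cauchy–Schwarz, the absolute values taken by $g$ on the pieces of an interval $I'$, counted once per piece, sum to at most $m|g_{I'}|/\sqrt{L_{I'}}$. Every interval between $I$ and $i_0$ has length at least $L_I$. Hence
$$|v_I|\le2m\sum_{I':\,L_{I'}\ge L_I}\sqrt{L_I/L_{I'}}\;|g_{I'}| .$$
Each dyadic length occurs at most three times, so the coefficients $\sqrt{L_I/L_{I'}}$ appearing here have bounded row and column sums. Schur's test proves the claim.

**Step 2: the fit correlates with the noise.** Apply (1) with $u-v=\gamma\Pi y$, where $\gamma\in(0,1]$ is a small absolute constant. For every $k\ge m^2$,
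$$|y-\hat\theta_k|^2\le|y|^2-(2\gamma-C\gamma^2)|\Pi y|^2\le|y|^2-\gamma|\Pi y|^2 .$$
We have $2\langle\theta,\hat\theta_k\rangle-|\hat\theta_k|^2\le|\theta|^2$ and $|\Pi y|^2\ge\frac12|\Pi\xi|^2-|\theta|^2$. It follows that
$$2\langle\xi,\hat\theta_k\rangle\ge\tfrac\gamma2|\Pi\xi|^2-2|\theta|^2 .$$

The variable $|\Pi\xi|^2$ is a sum of $d$ independent terms, each with mean $\sigma^2$ and variance at most $2\sigma^4$. By Cantelli's inequality it is at least $d\sigma^2/2\ge\Gamma^2/4$, except with probability at most $8/(8+d)\le16/(16+D(m))$. Take $c_0=\gamma/32$. Outside the exceptional event,
$$\langle\xi,\hat\theta_k\rangle\ge c_0\Gamma^2\qquad\text{for all }k\ge m^2. \tag{11}$$

**Step 3: correlation forces a large norm.** Let $\Lambda=(Ms)^2$, with $M\ge1$ to be chosen. Let $a$ be the vector given by Lemma 3 at parameter $\Lambda m$, and let $H=\{i:w_i<\Lambda^{-3}\}$.

A uniform spacing has density at most $n$, so $P(i\in H)\le\Lambda^{-3}$. The set $H$ is independent of $a$, and $E|a|^2\le C\Lambda\Gamma^2$. By Markov's inequality, except with probability at most $C/s^2$,
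$$Z_{2m}\le s\Gamma,\qquad|a|\le s\sqrt\Lambda\,\Gamma,\qquad|a_H|\le s\Gamma/\Lambda .$$
For $k\le4m^2$, (10) then gives $|\hat\theta_k|+W(\hat\theta_k)/m\le Cs\Gamma$.

The restriction of $\hat\theta_k$ to $H^c$ has norm at most $\Lambda^{3/2}\sqrt n\,\|\hat r_k\|$. Splitting $\xi=a_{H^c}+a_H+(\xi-a)$ in (11) therefore yields
$$c_0\Gamma^2\le s\Lambda^2\Gamma\sqrt n\,\|\hat r_k\|+\frac{Cs^2\Gamma^2}\Lambda+\frac{Cs\Gamma^2}{\sqrt\Lambda}.$$
For a large absolute $M$, the last two terms total at most $c_0\Gamma^2/2$. Thus $\sqrt n\,\|\hat r_k\|\ge c\,\Gamma/s^5$.

If $m\ge n$, then $a=\xi$ and $\Gamma^2=n\sigma^2$. The third term is absent, so no bound on $W(\hat\theta_k)$ is needed. Replace the event $Z_{2m}\le s\Gamma$ by $|\xi|\le s\Gamma$. Then (10) gives $|\hat\theta_k|\le Cs\Gamma$ for every $k$, and the argument covers all $k\ge m^2$. ∎

### Proof of Theorem 2

(a) The upper bound is Theorem 1. For the lower bound we obtain each of $\sigma^2\psi_n(k)$, $V^2/k$ and $V^2/n$ separately. Put $m=\sqrt k$.

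Since $D(m)\ge2$, Lemma 6 with a large absolute $s$ gives
$$E\|\hat r_k\|^2\ge c\,\sigma^2D(m)/n\asymp\sigma^2\psi_n(k)\qquad\text{when }r=0. \tag{12}$$

Next take $q=\lceil M_1m\rceil$ and $\alpha=V/(4q)$, so that $\alpha^2\asymp V^2/k$. If $\alpha^2\ge\sigma^2D(m)/n$, Lemma 5 gives the lower bound $cV^2/k$. Otherwise (12) gives it.

Finally, the functions $0$ and $V1_{[0,1/(2n))}$ are at squared distance $V^2/(2n)$. With the same design and noise, they produce identical data with probability at least $1/2$. So one of them has risk at least $cV^2/n$.

(b) Let
$$m_0=\beta\Big(\frac{V^2n}{\sigma^2\log n}\Big)^{1/3},$$
where the absolute constant $\beta>0$ is chosen last. For large $n$ we have $1\le m_0\le\sqrt n$, so $D(m_0)\asymp m_0\log n$.

Put $m_j=2^jm_0$ for $j=0,1,\dots$, up to and including the first $j$ with $m_j\ge n$. Since $n/m_j\ge1/2$,
$$\log(1+n/m_0)\le j\log2+\log(1+n/m_j)\le C(j+1)\log(1+n/m_j).$$
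Thus $D(m_j)\ge c\,2^jD(m_0)/(j+1)$.

Consider any $r$ with $\sup r^2\le c_0\sigma^2D(m_0)/n$. Apply Lemma 6 at each $m_j$ with $s=s_0(j+1)$. The failure probabilities sum to at most $C/D(m_0)+C/s_0^2$. This is at most $1/4$ for a large absolute $s_0$ and large $n$. Because $\inf_j2^j(j+1)^{-11}>0$, there is an absolute $c_1>0$ such that, with probability at least $3/4$,
$$\|\hat r_k\|^2\ge c_1\sigma^2D(m_0)/n\qquad\text{for all }k\ge m_0^2. \tag{13}$$

Now choose
$$\kappa=\min(c_0,c_1/4),\quad\alpha^2=\kappa\sigma^2D(m_0)/n,\quad q=\lceil M_\kappa m_0\rceil,\quad r=r_{\alpha,q}.$$
Then (13) gives $\|\hat r_k-r\|\ge\alpha$ for $k\ge m_0^2$, and Lemma 5 covers $k\le m_0^2$. So $\inf_k\|\hat r_k-r\|\ge\alpha/3$ with probability at least $0.9P(G)-1/4$. This exceeds $1/2$ for large $n$.

Lastly,
$$V(r)^2=16q^2\alpha^2\le Cm_0^3\sigma^2\frac{\log n}{n}=C\beta^3V^2.$$
Choose $\beta$ so that $V(r)\le V$. Then $\alpha^2\asymp(V\sigma^2\log n/n)^{2/3}$, as required. ∎

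**The fourth moment in Theorem 1 cannot be lowered.** Let $2\le b<4$ and $r=0$. Let $\varepsilon$ be independent of $X$, equal to $\pm n^{1/b}$ with probability $1/(2n)$ each, and $0$ otherwise. Then $E|\varepsilon|^b=1$ and $E|y|^2=n^{2/b}$.

The number $N$ of nonzero responses satisfies $EN^2\le2$. We can write $y=u-v$ with $u,v\in K$ and $|v|^2\le4N^2n^{1+2/b}$. For $k=32n$, (1) gives $E|y-\hat\theta_k|^2\le n^{2/b}/4$, so $E|\hat\theta_k|^2\ge n^{2/b}/4$. As $\hat\theta_k$ is independent of the design,
$$E\|\hat r_k\|^2\ge\frac{n^{2/b}}{4(n+1)}.$$
This is of larger order than $\psi_n(32n)\asymp n^{-1/2}\log n$.

## 6. Consistency and adaptation

### Proof of Theorem 3

We have $\psi_n(k)=x\log(1+1/x)$ with $x=\sqrt k/n$. Hence $\psi_n(k_n)\to0$ exactly when $k_n/n^2\to0$. Clearly statement 1 implies statement 2.

*Statement 2 implies statement 3.* Take the noise to be random signs. With $r=0$, (12) forces $k_n/n^2\to0$. Suppose $k_n\le m^2$ along a subsequence, for some fixed $m\ge1$. Lemma 5 with $\alpha=\kappa=\sigma=1$ and a fixed $q\ge M_1m$ then contradicts consistency at $r_{1,q}$.

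*Statement 3 implies statement 1.* Fix $t>0$. Choose a polynomial $f$ with $\|r-f\|\le t$, and choose $T$ with $E[\varepsilon^21_{\{|\varepsilon|>T\}}]\le t^2$. Put
$$\xi=\varepsilon1_{\{|\varepsilon|\le T\}}-E[\varepsilon1_{\{|\varepsilon|\le T\}}\mid X],\qquad\eta=Y-f(X)-\xi .$$
Then $|\xi|\le2T$ and $E\eta^2\le4t^2$. Theorem 1 gives $\limsup_nE\|\hat r_{k_n}-r\|^2\le Ct^2$, and $t$ is arbitrary. ∎

### Proof of Theorem 4

**A good candidate exists.** We may assume $V>0$. Given $k$, put $\omega=Vk^{-1/(2p)}$. We use the classical approximation by level crossings. Let $t_0=0$, and let $t_{j+1}$ be the first $t>t_j$ with $|r(t)-r(t_j)|\ge\omega$, if there is one. Right-continuity and $V_p(r)<\infty$ make this a well-defined finite sequence.

Let $f(t)=r(t_j)$, where $t_j$ is the last of these points not exceeding $t$. Every jump of $f$ is an increment of $r$ of size at least $\omega$. Therefore
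$$\sup|r-f|\le\omega,\qquad V_p(f)\le V,\qquad V(f)\le\omega^{1-p}V^p=\omega\sqrt k .$$

Apply (9) on the training sample with $\xi=\varepsilon$ and $\eta=(r-f)(X)$. The $k$th padded iterate has risk at most
$$C\big(V^2k^{-1/p}+\sigma^2\sqrt k/n+ER(f)\big).$$
Take $k$ to be the largest power of two not exceeding $n^{2p/(p+2)}$.

- If $p\le2$, then $k\le n$, and Lemma 4(iv) gives $ER(f)\le C\omega^2$.
- If $p>2$, Lemma 4(iv) gives $ER(f)\le C_pV^2n^{-2/p}$.

In both cases the risk is at most $C(p,V,\sigma)n^{-2/(p+2)}$. Without padding, the middle term is multiplied by at most $C\log n$, and we take $k\asymp(n/\log n)^{2p/(p+2)}$. Clipping cannot increase the error.

**Hold-out finds a comparable candidate.** This step is a standard type of argument; compare [6, Chapter 7]. Condition on the training sample. Let $g_1,\dots,g_N$ be the clipped candidates, where $N\le C\log n$, and put $d_j=\|g_j-r\|^2$. Let $\hat d_j$ be the validation average of
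$$(Y-g_j(X))^2-(Y-r(X))^2=(g_j-r)^2(X)-2\varepsilon\,(g_j-r)(X).$$
It has mean $d_j$ and variance at most $\zeta d_j$, where $\zeta=C(\log^2n+\sigma^2)/n$.

If $d_j>0$, then $(d_j-2\hat d_j)_+\le(d_j-\hat d_j)^2/d_j$, so $E(d_j-2\hat d_j)_+\le\zeta$. This bound is trivial if $d_j=0$. The selected index $\hat\jmath$ minimizes $\hat d_j$. Hence, for every $j$,
$$d_{\hat\jmath}\le2\hat d_j+\sum_{i=1}^N(d_i-2\hat d_i)_+ .$$
Taking expectations,
$$E\|\tilde r-r\|^2\le2\min_jE\|g_j-r\|^2+\frac{C(\log^2n+\sigma^2)\log n}{n}.$$
The last term is of smaller order than both claimed rates. ∎
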